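\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\Omega}
\newcommand{\md}{\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Y}{\mathcal Y}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\dv}{div}

\title{A note on sharp determinant bounds for gradient polyconvex materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient polyconvex energies in three-dimensional elasticity control the deformation gradient in $L^p$, its cofactor in $W^{1,q}$, and the $s$-th power of the inverse Jacobian in $L^1$. Bene\v{s}ov\'a, Kru\v{z}\'{\i}k and Schl\"omerkemper proved that minimizers have a uniformly positive Jacobian if $q>3$ and $s>6q/(q-3)$. We determine the exact range of exponents for this bound. In the interior, it is $s\ge 3q/(q-3)$, just as for energies containing the full second gradient. Up to the boundary, one needs in addition $\max\{p,s\}\ge(8q-6)/(2q-3)$ on smooth domains and $\max\{p,s\}\ge 6q/(q-3)$ on Lipschitz domains. We also find the sharp condition for every intermediate class $C^{1,\gamma}$. The results for the interior and for Lipschitz domains extend to all dimensions.
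\end{abstract}

\section{Introduction}

An elastic body occupying a bounded Lipschitz domain $\O\subset\R^3$ should resist compression to zero volume. Variational models express this through a stored energy density which blows up as the Jacobian of the deformation $y:\O\to\R^3$ tends to zero. By itself, this only makes the Jacobian positive almost everywhere. The locking constraint
\begin{equation}\label{lock}
\det\nabla y\ge\varepsilon>0
\end{equation}
is much stronger. It keeps the deformation away from the singularity of the energy, and it is the usual first step towards the Euler--Lagrange equations.

Healey and Kr\"omer \cite{HeKr} discovered that \eqref{lock} can hold automatically in second-grade materials. If $y\in W^{2,q}(\O;\R^3)$ and $(\det\nabla y)^{-s}\in L^1(\O)$, where
\begin{equation}\label{HK}
q>3\qquad\text{and}\qquad s\ge s_*:=\frac{3q}{q-3},
\end{equation}
then the Jacobian is H\"older continuous, and a zero would contradict the integrability of its inverse. We refer to \cite{KV} for a variant with uniform constants and to \cite{CHMS} for sharp results on the size of the zero set when \eqref{HK} fails.

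Bene\v{s}ov\'a, Kru\v{z}\'{\i}k and Schl\"omerkemper \cite{BKS} showed that one can do without the full second gradient. Inspired by Ball's polyconvexity \cite{Ball}, they introduced \emph{gradient polyconvex} functionals, whose density is convex in $\nabla[\cof\nabla y]$. The basic example is
\begin{equation}\label{model}
\int_\O |\nabla y|^p+(\det\nabla y)^{-s}+|\nabla[\cof\nabla y]|^q\,\md x .
\end{equation}
Such energies have since been used for shape-memory alloys \cite{KPS}, elastoplasticity \cite{KZ} and fracture \cite{KMM}, and they have been implemented numerically \cite{HoKr}. By \cite[Proposition~5.1]{BKS}, minimizers exist if $p\ge2$ and $q\ge p/(p-1)$, and they satisfy \eqref{lock} on $\overline\O$ if moreover
\[
q>3\qquad\text{and}\qquad s>\frac{6q}{q-3}=2s_* .
\]
The same condition appears in \cite[Theorem~3.1]{HoKr}, and we know of no later improvement. The factor two comes from the identity $\det\nabla y=(\det\cof\nabla y)^{1/2}$, since the square root halves the H\"older exponent. In \cite[Proposition~5.4]{BKS} it is avoided by adding the gradient of the determinant to the energy.

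In Section~\ref{sec-main}, we show that the factor two is purely a boundary effect, and we find its exact dependence on the boundary. The principal cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Set on which \eqref{lock} is asserted & Sharp condition\\ \hline
compact subsets of $\O$ & \eqref{HK}\\
$\overline\O$, with bi-Lipschitz Dirichlet data on all of $\partial\O$ & \eqref{HK}\\
$\overline\O$, with $\O$ of class $C^{1,1}$ & \eqref{HK} and $\max\{p,s\}\ge(8q-6)/(2q-3)$\\
$\overline\O$, with $\O$ Lipschitz & \eqref{HK} and $\max\{p,s\}\ge6q/(q-3)$
\end{tabular}
\end{center}
The extra condition for smooth domains is automatic if $q\le 9.5$ or $p\ge4.4$. For instance, if $q=4$ and $\O$ is smooth, the requirement $s>24$ is replaced by $s\ge12$, and this is optimal.

The H\"older argument of \cite{HeKr,BKS} loses something only at points where the cofactor has rank two. Near such a point, the body is stretched without bound in one direction. In Section~\ref{sec-rank}, we use the compatibility conditions for $\nabla y$ and $\cof\nabla y$ to prove that the Jacobian then stays very small in a thin layer orthogonal to this direction. At an interior point, the layer is too large for the energy to be finite. At a boundary point, most of it may lie outside the body, and this is where the geometry of $\O$ enters.

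\medskip\noindent In summary, we
\begin{itemize}
\item prove existence of minimizers for all $p,q>1$ and $s>0$, together with the bound \eqref{lock} in the above cases and on $C^{1,\gamma}$ domains, see Sections~\ref{sec-main} and \ref{sec-rank};
\item show that every condition for \eqref{lock} is optimal, endpoints included, see Section~\ref{sec-sharp};
\item obtain the sharp exponents in the interior and on Lipschitz domains in every dimension, see Section~\ref{sec-dim}.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

Throughout, $\O\subset\R^n$ is a bounded Lipschitz domain, $p,q\in(1,\infty)$ and $s>0$. In Sections~\ref{sec-main}--\ref{sec-sharp} we take $n=3$. A domain of class $C^{1,0}$ means a Lipschitz domain. We write $x=(x_1,x')$, and $\nabla'$ and $\dv'$ act in the variables $x'$. Conjugate exponents are denoted by $q'$ and $n'$, and $c,C$ are positive constants which may change from line to line.

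\medskip\noindent{\bf Deformations.} We work in the class
\[
\Y:=\{y\in W^{1,p}(\O;\R^n):\ \cof\nabla y\in W^{1,q}(\O;\R^{n\times n}),\ \det\nabla y>0\text{ a.e.},\ (\det\nabla y)^{-s}\in L^1(\O)\}.
\]
For $y\in\Y$, put $G:=\cof\nabla y$ and $J:=\det\nabla y$, and let $G_1,\dots,G_n$ be the rows of $G$. By Cramer's rule,
\begin{equation}\label{cramer}
J=(\det G)^{1/(n-1)},\qquad \nabla y=JG^{-\top},\qquad\text{and, if $n=3$,}\quad J\nabla y=\cof G .
\end{equation}
If $q>n$, then $G\in C^{0,\alpha}(\overline\O;\R^{n\times n})$ with
\[
\alpha:=1-n/q,
\]
and we always use the continuous representatives of $G$ and $J$. In this case $U:=\{x\in\O:J(x)>0\}$ is open and has full measure. By \eqref{cramer}, $y$ is of class $C^1\cap W^{2,q}_{\rm loc}$ on $U$. In particular, the Piola identity $\dv G_i=0$ holds a.e.\ in $\O$. We also note that, by the cone property,
\begin{equation}\label{cone}
\int_{\O\cap B(x_0,r)}|x-x_0|^{-n}\,\md x=+\infty\qquad\text{for all }x_0\in\overline\O,\ r>0 .
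\end{equation}

\medskip\noindent{\bf Compactness.} The idea of deducing pointwise convergence of gradients from that of cofactors is taken from \cite{BKS}. We observe that it makes the weak continuity of minors unnecessary.

\begin{lemma}\label{compact}
Let $\{y_k\}\subset\Y$ be such that $\|y_k\|_{W^{1,p}}+\|\nabla G_k\|_{L^q}+\|J_k^{-s}\|_{L^1}$ is bounded. Then there is $y\in\Y$ such that, along a subsequence, $y_k\wto y$ in $W^{1,p}$, $G_k\wto G$ in $W^{1,q}$, and $\nabla y_k\to\nabla y$ a.e.\ and in $L^1$.
\end{lemma}

\begin{proof}
Since $|G_k|\le C|\nabla y_k|^{n-1}$, we have $|G_k|\le C$ on a set of measure at least $|\O|/2$. By the Poincar\'e inequality, $\{G_k\}$ is bounded in $W^{1,q}$. Pass to a subsequence such that $y_k\wto y$ in $W^{1,p}$ and $G_k\to\hat G$ weakly in $W^{1,q}$ and a.e. Fatou's lemma shows that $\det\hat G>0$ a.e.\ and that $(\det\hat G)^{-s/(n-1)}$ is integrable. By \eqref{cramer}, $\nabla y_k\to F:=(\det\hat G)^{1/(n-1)}\hat G^{-\top}$ a.e. As $p>1$, the convergence also holds in $L^1$. Hence $F=\nabla y$, $\cof\nabla y=\hat G$, and $y\in\Y$.
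\end{proof}

\noindent{\bf Two classical results.} The first is Ioffe's lower semicontinuity theorem \cite{Ioffe}, see also \cite[Theorem~5.8]{AFP}. The second is the Ne\v{c}as inequality, see \cite[Chapter~I, Proposition~1.2]{Temam}.

\begin{theorem}\label{ioffe}
Let $f(x,u,v)\in[0,+\infty]$ be a Borel function which is lower semicontinuous in $(u,v)$ and convex in $v$. If $u_k\to u$ in $L^1(\O)$ and $v_k\wto v$ in $L^1(\O)$, then $\int_\O f(x,u,v)\,\md x\le\liminf_k\int_\O f(x,u_k,v_k)\,\md x$.
\end{theorem}

\begin{theorem}\label{necas}
Let $Q$ be a bounded Lipschitz domain and let $u\in L^2(Q)$ have mean value $m$. If $|\int_Q u\,\partial_j\Phi|\le\Lambda\|\Phi\|_{W^{1,2}(Q)}$ for all $j$ and all $\Phi\in C_c^\infty(Q)$, then $\|u-m\|_{L^2(Q)}\le C(Q)\Lambda$.
\end{theorem}

\section{Minimizers and lower bounds on the determinant}\label{sec-main}

In this section, we state the main result and deduce it from the estimate of Section~\ref{sec-rank}. Let
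\[
W_0(F,\Delta):=\begin{cases}|F|^p+(\det F)^{-s}+|\Delta|^q&\text{if }\det F>0,\\ +\infty&\text{otherwise.}\end{cases}
\]
Let $W:\O\times\R^{3\times3}\times\R^{3\times3\times3}\to[0,+\infty]$ be a Borel function which is lower semicontinuous in $(F,\Delta)$, convex in $\Delta$, and satisfies $W(x,F,\Delta)\ge cW_0(F,\Delta)$. Let $\ell$ be a bounded linear functional on $W^{1,p}(\O;\R^3)$, let $L:\R^{3\times3}\to\R$ be lower semicontinuous, let $\Gamma_0\subset\partial\O$ have positive area, and let $y_0\in W^{1,p}(\O;\R^3)$. We minimize
\[
E(y):=\int_\O W(x,\nabla y,\nabla[\cof\nabla y])\,\md x-\ell(y)
\]
over
\[
\mathcal A:=\{y\in\Y:\ L(\nabla y)\le0\text{ a.e.},\ y=y_0\text{ on }\Gamma_0\}.
\]
This includes the setting of \cite[Proposition~5.1]{BKS}.

To describe the role of the boundary, let $q>3$, so that $s_*=3/\alpha$, and put
\[
\sigma:=\max\{p,s\},\qquad \kappa_\beta:=\frac{3+\beta}{q}\quad(0\le\beta\le\alpha).
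\]
Note that $\kappa_\beta<1$. For $0\le\gamma\le1$, let $\bar\gamma:=\min\{\gamma,\alpha\}$ and consider the condition
\begin{equation}\label{B}\tag{B$_\gamma$}
\sigma\ge\frac{2(3+\bar\gamma)}{\min\{1+\bar\gamma,\ 1+2\bar\gamma-\kappa_{\bar\gamma}\}},\qquad\text{with strict inequality if }\bar\gamma=\kappa_{\bar\gamma}.
\end{equation}
The exceptional case is $\bar\gamma=3/(q-1)$.

\begin{proposition}\label{main}
Let $p,q>1$ and $s>0$. Assume that $\mathcal A$ contains a deformation of finite energy.

\noindent{\rm(i)} The functional $E$ attains its minimum on $\mathcal A$.

\noindent{\rm(ii)} Let $q>3$ and $s\ge3q/(q-3)$. Let $K\subset\overline\O$ be compact, and assume one of the following:
\begin{itemize}
\item[\rm(a)] $K\subset\O$;
\item[\rm(b)] $\O$ is of class $C^{1,\gamma}$ for some $0\le\gamma\le1$, and \eqref{B} holds;
\item[\rm(c)] $\Gamma_0=\partial\O$ and $|y_0(x)-y_0(\tilde x)|\ge c_0|x-\tilde x|$ for some $c_0>0$ and all $x,\tilde x\in\partial\O$.
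\end{itemize}
Then for every $M\in\R$ there is $\varepsilon>0$ such that $\det\nabla y\ge\varepsilon$ on $K$ for all $y\in\mathcal A$ with $E(y)\le M$. In particular, one $\varepsilon$ serves for all minimizers.
\end{proposition}

Before the proof, we record two inequalities. Since $2(3+\beta)/s_*=2+\frac23\beta-2\kappa_\beta$ and $1-\kappa_\beta\le\alpha$, the assumption $s\ge s_*$ implies
\begin{align}
2(3+\beta)/\sigma&<2+\beta-2\kappa_\beta&&\text{if }0<\beta\le\alpha,\label{ineq1}\\
2(3+\beta)/\sigma&<1+2\beta-\kappa_\beta&&\text{if }\tfrac34\alpha\le\beta\le\alpha.\label{ineq2}
\end{align}
By \eqref{ineq2}, if $\gamma\ge\alpha$ and $s\ge s_*$, then \eqref{B} is equivalent to
\begin{equation}\label{smooth}
\sigma\ge\frac{2(3+\alpha)}{1+\alpha}=\frac{8q-6}{2q-3}.
\end{equation}
For $\gamma=0$, condition \eqref{B} reads $\sigma\ge6/\alpha=6q/(q-3)$. These are the conditions listed in the introduction.

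\begin{proof}[Proof of Proposition~\ref{main}]
Since $p>1$, the lower bound on $W$ and the Dirichlet condition show that Lemma~\ref{compact} applies to every sequence in $\mathcal A$ of bounded energy. The limit lies in $\mathcal A$, because traces are weakly continuous and $L$ is lower semicontinuous. By Theorem~\ref{ioffe}, $E$ is lower semicontinuous along the subsequence. This proves (i).

Suppose that (ii) fails. Then there are $y_k\in\mathcal A$ of bounded energy and $x_k\in K$ with $J_k(x_k)\to0$. As $q>3$, the cofactors converge uniformly along the subsequence given by Lemma~\ref{compact}. We obtain $y\in\mathcal A$ and $x_0\in K$ with $J(x_0)=0$, and we show that this is impossible. Translate so that $x_0=0$.

\smallskip\emph{Step 1: the rank of $G(0)$.} If the rank is at most one, two singular values of $G(x)$ are $O(|x|^\alpha)$. Then $J\le C|x|^\alpha$, which contradicts \eqref{cone} because $\alpha s\ge3$. Hence $G(0)$ has rank two, and $\cof G(0)\ne0$. By \eqref{cramer}, $|\nabla y|\ge c/J$ near $0$, so that
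\begin{equation}\label{sigma}
J^{-\sigma}\text{ is integrable near }0 .
\end{equation}
In case (b) with $\gamma=0$, this contradicts \eqref{cone}, since $J^2=\det G\le C|x|^\alpha$ and $\alpha\sigma\ge6$.

\smallskip\emph{Step 2: boundary points in case \rm(c).} Let $0\in\partial\O$. If $J$ vanished on a neighbourhood of $0$ in $\partial\O$, we would have $J^{-s}\ge c\operatorname{dist}(x,\partial\O)^{-\alpha s/2}$ near $0$, which is not integrable. Thus there are boundary points $z_k\to0$ with $J(z_k)>0$. By continuity of $J$, we may choose them so that $\partial\O$ has a tangent plane at $z_k$.

Near $z_k$, the map $y$ is $C^1$ up to the boundary by \eqref{cramer}. Condition (c) therefore gives $|\nabla y(z_k)v|\ge c_0|v|$ for all tangent vectors $v$. So two singular values of $\nabla y(z_k)$ are at least $c_0$, and two singular values of $G(z_k)$ are at most $J(z_k)/c_0$. In the limit, $G(0)$ has rank at most one, contrary to Step~1.

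\smallskip
It remains to treat interior points, and boundary points in case (b) with $\gamma>0$. Replacing $y(x)$ by $Sy(Rx)$, where $\det S>0$ and $R\in{\rm SO}(3)$, changes $G$ into $(\cof S)G(Rx)R$. We may take any $R$ with $Re_1\in\ker G(0)$ and then choose $S$ so that
\begin{equation}\label{normal}
G(0)=\operatorname{diag}(0,1,1).
\end{equation}
For $0<\beta\le\alpha$, a bounded open interval $I$ and an open disc $B'\subset\R^2$, consider the flat cylinders
\begin{equation}\label{cyl}
Q_\rho:=\rho^{1+\beta}I\times\rho B',
\end{equation}
and let $\mean{\cdot}_\rho$ denote the mean value over $Q_\rho$. Put
\begin{equation}\label{tau}
\tau:=\min\{\beta-\kappa_\beta,\ 1-2\kappa_\beta\},\qquad \lambda:=2(3+\beta)/\sigma .
\end{equation}
Suppose that $Q_\rho\subset\O$ for small $\rho$. Jensen's inequality gives
$\int_{Q_\rho}J^{-\sigma}\,\md x\ge c\,(\rho^{-\lambda}\mean{J^2}_\rho)^{-\sigma/2}$.
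The left-hand side tends to zero by \eqref{sigma}. Therefore
\begin{equation}\label{jensen}
\rho^{-\lambda}\mean{J^2}_\rho\to+\infty\qquad\text{as }\rho\to0 .
\end{equation}

\emph{Step 3: interior and transversal points.} Assume that $0\in\O$, or that $0\in\partial\O$ and the inner normal $\nu=(\nu_1,\nu')$ has $\nu'\ne0$. Since $\tau$ vanishes for at most two values of $\beta$, we can fix $\beta\in[\frac34\alpha,\alpha)$ with $\tau\ne0$. Take $I=(-1,1)$. At an interior point, let $B'$ be any disc. At a boundary point, let the closure of $B'$ lie in $\{z:z\cdot\nu'>0\}$, so that $x\cdot\nu\ge c|x|$ on $Q_\rho$ for small $\rho$. In both cases $Q_\rho\subset\O$ for small $\rho$.

Proposition~\ref{key}(ii) below gives $\mean{J^2}_\rho\le C\rho^{1+\beta+\tau}$. By \eqref{ineq1} and \eqref{ineq2}, $1+\beta+\tau>\lambda$. This contradicts \eqref{jensen}.

\smallskip\emph{Step 4: tangential points.} Finally, let $0\in\partial\O$ and let $\nu$ span $\ker G(0)$. We may assume that $\nu=e_1$. Take $\beta=\bar\gamma$. Near $0$, the domain contains $\{x_1>N|x'|^{1+\beta}\}$ for some $N>0$. Thus $Q_\rho\subset\O$ for small $\rho$ if $I=(N,N+1)$ and $B'$ is the unit disc.

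By \eqref{B} and \eqref{ineq1}, we have $\lambda\le1+\beta+\min\{0,\tau\}$. If $\tau=0$, the inequality is strict: this follows from \eqref{B} if $\beta=\kappa_\beta$, and from \eqref{ineq1} if $2\kappa_\beta=1$. Hence Proposition~\ref{key}(i) yields $\mean{J^2}_\rho\le C\rho^\lambda$, which again contradicts \eqref{jensen}.
\end{proof}

\section{Points where the cofactor has rank two}\label{sec-rank}

In this section, we prove the decay estimate used above. The main point is that the derivative of $J^2$ across a flat cylinder is almost constant, although a priori it is only an $L^q$ function.

\begin{proposition}\label{key}
Let $q>3$, let $y\in\Y$, and assume that \eqref{normal} holds at $0\in\overline\O$. Let $0<\beta\le\alpha$, and suppose that the cylinders \eqref{cyl} lie in $\O$ for all small $\rho$. Define $\tau$ by \eqref{tau} and put
\[
\omega(\rho):=\begin{cases}1&\text{if }\tau>0,\\ |\log\rho|&\text{if }\tau=0,\\ \rho^\tau&\text{if }\tau<0.\end{cases}
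\]
Then the following estimates hold for small $\rho$, with $C$ independent of $\rho$.

\noindent{\rm(i)} $\mean{J^2}_\rho\le C\rho^{1+\beta}\omega(\rho)$.

\noindent{\rm(ii)} If $0\in I$, $\beta<\alpha$ and $\tau\ne0$, then $\mean{J^2}_\rho\le C\rho^{1+\beta+\tau}$.
\end{proposition}

\begin{proof}
Write $\kappa:=\kappa_\beta$. As $\kappa<1$, we have $1+\beta+\tau>0$.

\smallskip\emph{Step 1: compatibility conditions.} Let $H:=G_2\times G_3$, the first row of $\cof G$. Then $H(0)=e_1$, $J\nabla y_1=H$ and $J^2=G_1\cdot H$. Choose $r_0$ such that $\frac12\le H_1\le2$ on $D:=\O\cap B(0,r_0)$, and set
\[
a:=\frac{J^2}{H_1},\qquad \xi:=-\frac{(H_2,H_3)}{H_1},\qquad h:=(G_{12},G_{13}).
\]
These are smooth functions of $G$ which vanish at $G(0)$. Hence they belong to $W^{1,q}(D)$ and are $O(|x|^\alpha)$. It suffices to estimate $\mean{a}_\rho$.

Since $G_{11}=a+\xi\cdot h$, the Piola identity for the first row reads
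\begin{equation}\label{piola}
\partial_1(a+\xi\cdot h)+\dv'h=0 .
\end{equation}
On $U\cap D$ we have $\nabla y_1=\mu\,(1,-\xi)$ with $\mu:=(H_1/a)^{1/2}$. The symmetry of $\nabla^2y_1$ gives $\nabla'\log\mu+\xi\,\partial_1\log\mu=-\partial_1\xi$. Consequently, a.e.\ in $D$,
\begin{equation}\label{curl}
\nabla'a+\xi\,\partial_1a=af,\qquad f:=\nabla'\log H_1+\xi\,\partial_1\log H_1+2\partial_1\xi\in L^q(D;\R^2).
\end{equation}

\emph{Step 2: rescaling.} Put $\eta:=\rho^\beta$ and $\delta:=\rho^{1-\kappa}$. For $(t,z)\in Q:=I\times B'$ and $x=(\rho^{1+\beta}t,\rho z)$, define
\[
A(t,z):=a(x),\qquad X(t,z):=\xi(x)/\eta,\qquad Y(t,z):=h(x)/\eta,\qquad \varphi(t,z):=\rho f(x).
\]
Equations \eqref{piola} and \eqref{curl} become
\begin{align}
\partial_tA&=-\eta^2\big(\partial_t(X\cdot Y)+\dv_zY\big),\label{E1}\\
\nabla_zA&=-X\,\partial_tA+A\varphi .\label{E2}
\end{align}
The change of variables multiplies $L^q$ norms by $\rho^{-\kappa}$. Writing $\|\cdot\|_r$ for the norm in $L^r(Q)$, we thus have
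\begin{equation}\label{bounds}
\begin{gathered}
\|X\|_\infty+\|Y\|_\infty\le C\rho^{\alpha-\beta}\le C,\qquad \|A\|_\infty\le C\eta,\qquad \|\partial_tA\|_q\le C\eta\delta,\\
\|\partial_tX\|_q+\|\partial_tY\|_q+\|\varphi\|_q\le C\delta,\qquad \|\nabla X\|_q\le C\delta/\eta .
\end{gathered}
\end{equation}

Fix $\theta\in(0,1)$ so close to $1$ that $|Q_\rho\cap Q_{\tilde\rho}|\ge\frac12|Q_\rho|$ whenever $\theta\rho\le\tilde\rho\le\rho$. For such radii and any integrable $v$,
\begin{equation}\label{overlap}
|\mean{v}_\rho-\mean{v}_{\tilde\rho}|\le2\mean{|v-\mean{v}_\rho|}_\rho+2\mean{|v-\mean{v}_{\tilde\rho}|}_{\tilde\rho}.
\end{equation}
If $v$ is continuous on $\overline D$ and $v(0)=0$, the usual telescoping argument gives
\begin{equation}\label{telescope}
\mean{|v|}_\rho\le C\sum_{j\ge0}\mean{|v-\mean{v}_{\theta^j\rho}|}_{\theta^j\rho}.
\end{equation}

By \eqref{E2} and \eqref{bounds}, $\|\nabla A\|_q\le C\eta\delta$. Morrey's inequality on $Q$ bounds the oscillation of $a$ on $Q_\rho$ by $C\eta\delta=C\rho^{1+\beta-\kappa}$. Together with \eqref{telescope}, this improves the bound on $A$ to $\|A\|_\infty\le C\eta\delta$. Hence
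\begin{equation}\label{Aphi}
\|A\varphi\|_q\le C\eta\delta^2 .
\end{equation}
Observe also that, by the definition of $\tau$,
\begin{equation}\label{errors}
\eta^2\delta+\eta\delta^2\le2\rho^{1+\beta+\tau}.
\end{equation}

\emph{Step 3: $\partial_tA$ is almost constant.} For $\Psi\in W_0^{1,q'}(Q)$ we have $\int_Q\dv_zY\,\partial_t\Psi=\int_Q\partial_tY\cdot\nabla_z\Psi$. Indeed, this follows from two integrations by parts if $\Psi\in C_c^\infty(Q)$, and by density in general. Therefore \eqref{E1} and \eqref{bounds} imply
\begin{equation}\label{tt}
\Big|\int_Q\partial_tA\,\partial_t\Psi\Big|\le C\eta^2\delta\,\|\nabla\Psi\|_{q'} .
\end{equation}
Next, let $\Phi\in C_c^\infty(Q)$ and let $z_i$ be one of the two remaining variables. Exchanging derivatives in the same way and using \eqref{E2}, we get
\[
\int_Q\partial_tA\,\partial_{z_i}\Phi=\int_Q\partial_{z_i}A\,\partial_t\Phi
=\int_QA\varphi_i\,\partial_t\Phi-\int_Q\partial_tA\,\partial_t(X_i\Phi)+\int_Q\partial_tA\,\partial_tX_i\,\Phi .
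\]
Recall that $q>3$ and $\|\Phi\|_3\le C\|\Phi\|_{W^{1,2}}$. By \eqref{Aphi} and \eqref{bounds}, the first and third integrals on the right are bounded by $C\eta\delta^2\|\Phi\|_{W^{1,2}}$. To the second one we apply \eqref{tt} with $\Psi=X_i\Phi$, noting that
\[
\|\nabla(X_i\Phi)\|_{q'}\le C\big(\|X\|_\infty\|\nabla\Phi\|_2+\|\nabla X\|_q\|\Phi\|_3\big)\le C(1+\delta/\eta)\|\Phi\|_{W^{1,2}} .
\]
Thus $u=\partial_tA$ satisfies the hypothesis of Theorem~\ref{necas} with $\Lambda=C(\eta^2\delta+\eta\delta^2)$. Put $m_\rho:=\mean{\partial_1a}_\rho$. Using \eqref{errors} and scaling back, we arrive at
\begin{equation}\label{slope}
\mean{|\partial_1a-m_\rho|}_\rho\le C\rho^\tau .
\end{equation}

\emph{Step 4: proof of \rm(i).} By \eqref{overlap} and \eqref{slope},
\begin{equation}\label{increments}
|m_\rho-m_{\tilde\rho}|\le C\rho^\tau\qquad\text{for }\theta\rho\le\tilde\rho\le\rho .
\end{equation}
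Summing from a fixed radius down to $\rho$ gives $|m_\rho|\le C\omega(\rho)$. Hence $\|\partial_tA\|_1\le C\rho^{1+\beta}\omega(\rho)$. By \eqref{E2}, \eqref{Aphi} and \eqref{errors}, the same bound holds for $\|\nabla_zA\|_1$. The Poincar\'e inequality on $Q$ and \eqref{telescope} now yield
\[
\mean{a}_\rho\le C\sum_{j\ge0}(\theta^j\rho)^{1+\beta}\omega(\theta^j\rho)\le C\rho^{1+\beta}\omega(\rho).
\]

\emph{Step 5: proof of \rm(ii).} If $\tau<0$, the claim is contained in (i). Let $\tau>0$. By \eqref{increments}, $m_\rho$ has a limit $m$ as $\rho\to0$, and $|m_\rho-m|\le C\rho^\tau$. The function $v:=a-mx_1$ rescales to $V:=A-m\rho^{1+\beta}t$, and \eqref{slope} gives $\|\partial_tV\|_1\le C\rho^{1+\beta+\tau}$. Using $\|X\|_\infty\le C\rho^{\alpha-\beta}$ in \eqref{E2}, we also find
\[
\|\nabla_zV\|_1=\|\nabla_zA\|_1\le C\big(\rho^{1+\beta+\tau}+|m|\rho^{1+\alpha}\big).
\]
The Poincar\'e inequality and \eqref{telescope} imply
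\begin{equation}\label{affine}
\mean{|a-mx_1|}_\rho\le C\big(\rho^{1+\beta+\tau}+|m|\rho^{1+\alpha}\big).
\end{equation}
Since $\tau>0$ and $\beta<\alpha$, it follows that $\rho^{-1-\beta}A\to mt$ in $L^1(Q)$. But $A\ge0$, while $t$ takes both signs in $I$. Hence $m=0$, and \eqref{affine} is the desired estimate.
\end{proof}

\section{Optimality of the exponents}\label{sec-sharp}

We now show that Proposition~\ref{main}(ii) cannot be extended to any other exponents. At the boundary, the degeneracy can be forced by the Dirichlet data. It then occurs for every minimizer of the model energy \eqref{model}, under any load.

\begin{proposition}\label{sharp}
Let $q>3$, $p>1$, $s>0$ and $0\le\gamma\le1$.

\noindent{\rm(i)} Suppose that $s<3q/(q-3)$ or that \eqref{B} fails. Then there are a bounded domain $\O$ of class $C^{1,\gamma}$ and $y_0\in\Y$ such that every $y\in\Y$ with $y=y_0$ on $\partial\O$ satisfies $\min_{\overline\O}\det\nabla y=0$. If $\gamma\ge\alpha$, then $\O$ can be any bounded $C^{1,\gamma}$ domain. If $\gamma=0$, it can be any convex polyhedron.

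\noindent{\rm(ii)} Suppose that $s<3q/(q-3)$, and let $\O$ and $x_0\in\O$ be arbitrary. Let $\ell=0$, $L=0$ and $\Gamma_0=\partial\O$. Then there are $y_0\in\Y$, bi-Lipschitz on $\partial\O$, and a frame-indifferent density $W$ as in Section~\ref{sec-main} such that the minimum of $E$ is finite and every minimizer satisfies $\det\nabla y(x_0)=0$.
\end{proposition}

\begin{proof}
If $y\in\Y$ has $J>0$ on $\overline\O$, then $\nabla y$ is continuous and invertible on $\overline\O$ by \eqref{cramer}. For $0\in\partial\O$, this implies
\begin{equation}\label{bilip}
c|x|\le|y(x)-y(0)|\le C|x|\qquad\text{for }x\in\partial\O\text{ near }0 .
\end{equation}
To prove (i), it is therefore enough to find $y_0\in\Y\cap C(\overline\O;\R^3)$ violating \eqref{bilip}. We are free to move $\O$ rigidly.

\smallskip\emph{Step 1: the case $s<s_*$.} Choose $b$ with $\alpha<b<\min\{1,3/s\}$ and set
\begin{equation}\label{squeeze}
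y_0(x):=(x_1,x_2,|x|^bx_3).
\end{equation}
This is a homeomorphism of $\R^3$ and a diffeomorphism away from the origin. Its gradient is locally bounded, $|\nabla^2y_0|\le C|x|^{b-1}\in L^q(\O)$, and $|x|^b\le\det\nabla y_0\le2|x|^b$. Hence $y_0\in\Y$. If we place $\O$ so that $\partial\O$ has a tangent plane at $0$ containing $e_3$, the lower bound in \eqref{bilip} fails. This gives (i) on every domain.

For (ii), take $x_0=0$ instead. Let $g:=W_0(\nabla y_0,\nabla[\cof\nabla y_0])\in L^1(\O)$ and
\[
W(x,F,\Delta):=\max\{W_0(F,\Delta),g(x)\}+|\det F-\det\nabla y_0(x)| .
\]
Then $E(y)\ge\int_\O g\,\md x=E(y_0)$, and equality forces $\det\nabla y=\det\nabla y_0$. This proves (ii).

From now on, $s\ge s_*$ and \eqref{B} fails.

\smallskip\emph{Step 2: a family of maps with cofactor of rank two at the origin.} We use maps of the triangular form considered in \cite[Example~5.3]{BKS} and \cite{KPS}. For a positive function $w$ of one variable and $x_1>0$, let
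\[
y^w(x):=\Big(\int_0^{x_1}w(t)^{-1/2}\,\md t,\ \ w(x_1)^{1/2}x'\Big).
\]
A direct computation gives
\[
J=w^{1/2},\qquad G=\begin{pmatrix}w&-\frac12w'x_2&-\frac12w'x_3\\0&1&0\\0&0&1\end{pmatrix},\qquad |\nabla y^w|\le\frac{C|G|}{J}.
\]
So $y^w\in\Y$ whenever $G\in W^{1,q}$ and $w^{-\sigma/2}\in L^1$.

Let $0\le\beta<1$, and suppose that $\O\subset P_\beta:=\{x_1>c|x'|^{1+\beta}\}$ and $0\in\partial\O$. Put $\rho:=x_1^{1/(1+\beta)}$. Then $|x|\le C\rho$ on $\O$, and for $\phi\ge0$,
\begin{equation}\label{cap}
\int_\O\phi(\rho)\,\md x\le C\int_0^{\sup_\O\rho}\phi(\rho)\rho^{2+\beta}\,\md\rho .
\end{equation}
Take $w=\rho^\lambda$, a power of $x_1$, where now $\lambda$ is a parameter with $2\beta<\lambda\le1+\beta$. Then $G$ is bounded and $|\nabla G|\le C\rho^{\lambda-1-2\beta}$. If $\lambda=1+\beta$, then $G$ is even affine. By \eqref{cap}, $y^w\in\Y$ provided that
\begin{equation}\label{range}
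\lambda\sigma<2(3+\beta)\qquad\text{and}\qquad\Big(\lambda=1+\beta\ \text{ or }\ \lambda>1+2\beta-\frac{3+\beta}q\Big).
\end{equation}
The first component of $y^w$ is a positive multiple of $\rho^{1+\beta-\lambda/2}$. This exponent is less than one, so the upper bound in \eqref{bilip} fails.

\smallskip\emph{Step 3: the case $\gamma<\alpha$.} Take $\beta=\gamma$ and $\O=\{(x_1-1)^2+|x'|^{1+\gamma}<1\}$, which is of class $C^{1,\gamma}$ and lies in $P_\gamma$. For $\gamma=0$, any convex polyhedron with a vertex at $0$ lies in $P_0$ after a rotation, for a suitable $c$.

Suppose that $\sigma$ is strictly below the threshold in \eqref{B}. If $\beta\ge\kappa_\beta$, then \eqref{range} holds with $\lambda=1+\beta$. Otherwise, it holds with $\lambda$ slightly larger than $1+2\beta-\kappa_\beta$.

It remains to consider the exceptional endpoint, where $\beta=\kappa_\beta$ and $\sigma=2(3+\beta)/(1+\beta)\ge4$. Here we take $w:=x_1l^{3/5}$ with $l:=\log(R/x_1)$ and $R$ large. Then $G$ is bounded and $|\nabla G|\le C\rho^{-\beta}l^{-2/5}$. By \eqref{cap},
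\[
\int_\O|\nabla G|^q+w^{-\sigma/2}\,\md x\le C\int_0^{\sup_\O\rho}\big(l^{-2q/5}+l^{-3\sigma/10}\big)\frac{\md\rho}\rho<+\infty .
\]
The first component of $y^w$ is at least $c\rho^{(1+\beta)/2}l^{-3/10}$, so \eqref{bilip} fails again.

\smallskip\emph{Step 4: the case $\gamma\ge\alpha$.} Since \eqref{smooth} fails, there is $\beta\in(\alpha,1)$ with $(1+\beta)\sigma<2(3+\beta)$. Place $\O$ so that $\O\subset\{x_1>0\}$ and $0\in\partial\O$. Define
\[
T(x):=(x_1+|x|^{1+\beta},x'),\qquad y_0:=y^w\circ T,\qquad w(t):=t .
\]
We have $T\in W^{2,q}(\O;\R^3)$ because $\beta>\alpha$. Moreover, $T$ maps $\O$ injectively into $P_\beta$, and $\det\nabla T\ge1$. As $\cof\nabla y^w$ is affine,
\[
\cof\nabla y_0=\big((\cof\nabla y^w)\circ T\big)\cof\nabla T\in W^{1,q}(\O;\R^{3\times3}).
\]
Also $|\nabla y_0|+(\det\nabla y_0)^{-1}\le CT_1^{-1/2}$. The right-hand side is in $L^\sigma(\O)$, by a change of variables and \eqref{cap} applied to $T(\O)$. Hence $y_0\in\Y$. Its first component is $2T_1^{1/2}\ge2|x|^{(1+\beta)/2}$, which violates \eqref{bilip}.
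\end{proof}

\begin{remark}
The assumption $q>3$ is necessary as well. Replace $|x|^b$ in \eqref{squeeze} by $1/\log(R/|x|)$ with $R$ large. The resulting map belongs to $W^{2,3}\cap W^{1,\infty}$, its Jacobian tends to zero at the origin, and all negative powers of the Jacobian are integrable. The construction of $W$ in Step~1 then applies for all $q\le3$ and all $p,s$.
\end{remark}

\begin{remark}
The density in Proposition~\ref{sharp}(ii) depends on $x$, as is allowed in \cite[Proposition~5.3]{BKS}. The map \eqref{squeeze} has finite energy for \eqref{model} too, so the interior bound on sublevel sets is sharp for that functional. We do not claim that its minimizers can degenerate in the interior.
\end{remark}

\section{Other dimensions}\label{sec-dim}

Let now $n\ge2$, and define $E$ and $\mathcal A$ as before. The H\"older argument of \cite{BKS} gives the condition $s>n(n-1)q/(q-n)$ in this setting. We show that the factor $n-1$ can be dropped in the interior. The proof is a Moser iteration \cite{Moser} based on the Sobolev inequality in the deformed configuration. It is independent of Section~\ref{sec-rank}.

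\begin{proposition}\label{dim}
Proposition~\ref{main}{\rm(i)} holds in every dimension. If $q>n$ and $s\ge nq/(q-n)$, then the conclusion of Proposition~\ref{main}{\rm(ii)} holds in cases {\rm(a)} and {\rm(c)}. It also holds with $K=\overline\O$ on every bounded Lipschitz domain if, in addition,
\begin{equation}\label{stair}
\max\{ks,\ (n-1-k)p\}\ge\frac{n(n-1)q}{q-n}\qquad\text{for }k=1,\dots,n-2 .
\end{equation}
Both the condition on $s$ and \eqref{stair} are optimal in the sense of Proposition~\ref{sharp}.
\end{proposition}

\begin{proof}
Existence and the reduction to a single $y\in\mathcal A$ with $J(0)=0$ are unchanged. Let $k\ge1$ be the dimension of $\ker G(0)$. Then $J\le C|x|^{k\alpha/(n-1)}$, so \eqref{cone} excludes $k\ge n-1$. Thus $G(0)$ has rank at least two.

\smallskip\emph{Step 1: boundary points.} In case (c), we argue as in Step~2 of the proof of Proposition~\ref{main}, using $\alpha s/(n-1)>1$. We find that $n-1$ singular values of $G(0)$ vanish, a contradiction.

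Assume \eqref{stair} instead. Near $0$, the least singular value of $G$ is at most $CJ^{(n-1)/k}$. By \eqref{cramer},
\[
|\nabla y|\ge cJ^{-(n-1-k)/k}\ge c|x|^{-(n-1-k)\alpha/(n-1)} .
\]
Hence $J^{-s}+|\nabla y|^p\ge c|x|^{-n}$ near $0$, contrary to \eqref{cone}.

\smallskip\emph{Step 2: a pointwise estimate.} Let $0\in\O$. On $U$, the vector fields $G_i/J$ are the columns of $(\nabla y)^{-1}$. By the symmetry of $\nabla^2y$, their Lie brackets vanish a.e. With $\zeta:=G\nabla J/J$, this means that
\[
(\nabla G_j)G_i-(\nabla G_i)G_j=\zeta_iG_j-\zeta_jG_i\qquad\text{for all }i,j .
\]
The linear map $\zeta\mapsto(\zeta_iG_j-\zeta_jG_i)_{i,j}$ is injective whenever $G$ has rank at least two. By continuity of $G$, there is a ball $B(0,R)\Subset\O$ in which
\begin{equation}\label{pointwise}
|G\nabla J|\le CJ|\nabla G|\qquad\text{a.e.}
\end{equation}

\emph{Step 3: the Sobolev inequality.} Let $v\in W^{1,q}(U)$ be nonnegative with compact support in $U$, and put $\hat v(z):=\sum_{x\in U,\,y(x)=z}v(x)$. The map $y$ is a local $C^1$ diffeomorphism on $U$. A partition of unity therefore shows that $\hat v\in W^{1,1}(\R^n)$, with $\nabla\hat v(z)=\sum_{y(x)=z}(G\nabla v/J)(x)$. The area formula and the Sobolev inequality give
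\begin{equation}\label{sobolev}
\Big(\int_Uv^{n'}J\,\md x\Big)^{1/n'}\le\|\hat v\|_{L^{n'}}\le C\|\nabla\hat v\|_{L^1}\le C\int_U|G\nabla v|\,\md x .
\end{equation}

\emph{Step 4: iteration.} Put $\chi:=n'/q'>1$ and $\bar s:=1/(\chi-1)=(n-1)q/(q-n)<s$. Define
\[
s_j:=\bar s+\chi^j(s-\bar s),\qquad B_j:=B\big(0,(1+2^{-j})R/2\big),\qquad M_j:=\int_{B_j}J^{-s_j}\,\md x .
\]
Then $M_0<+\infty$ and $s_{j+1}=\chi s_j-1$. Let $\phi\in C_c^\infty(B_j;[0,1])$ equal $1$ on $B_{j+1}$, with $|\nabla\phi|\le C2^j$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $v:=\phi\,\psi(J/\epsilon)J^{-s_j/q'}$, estimate \eqref{pointwise} gives
\[
|G\nabla v|\le C\big(2^j+s_j|\nabla G|\big)J^{-s_j/q'}\qquad\text{in }B_j,
\]
uniformly in $\epsilon>0$. We insert this in \eqref{sobolev}, apply H\"older's inequality and let $\epsilon\to0$. The result is $M_{j+1}\le C^{j+1}M_j^\chi$. Consequently $M_j^{1/\chi^j}$ is bounded, and so is $M_j^{1/s_j}$. Thus $1/J$ is bounded on $B(0,R/2)$, which contradicts $J(0)=0$.

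\smallskip\emph{Step 5: optimality.} If $s<nq/(q-n)$, we use $(x_1,\dots,x_{n-1},|x|^bx_n)$ with $\alpha<b<\min\{1,n/s\}$, exactly as in Section~\ref{sec-sharp}.

Suppose that \eqref{stair} fails for some $k$. Choose $b$ slightly larger than $\alpha/(n-1)$, so that $\mu:=(n-1-k)b<1$, $\mu p<n$ and $kbs<n$. On the cone $\O=\{|x'|<x_1<1\}$, define
\[
y_0(x):=\Big(\frac{x_1^{1-\mu}}{1-\mu},\ x_1^{-\mu}x_2,\dots,x_1^{-\mu}x_k,\ x_1^{kb}x_{k+1},\dots,x_1^{kb}x_n\Big).
\]
Then $\det\nabla y_0=x_1^{kb}$ and $|\nabla y_0|\le Cx_1^{-\mu}$. The last $n-k$ rows of $\cof\nabla y_0$ are constant. The first $k$ rows are smooth for $x_1>0$ and homogeneous of degree $(n-1)b>\alpha$. Hence $y_0\in\Y$, and $y_0$ violates \eqref{bilip}.
\end{proof}

\noindent{\bf Open problem.} For $n\ge4$, the kernel of the cofactor at a degenerate boundary point can have any dimension between $1$ and $n-2$. What is then the sharp analogue of \eqref{B} for $\gamma>0$?

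\end{document}
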